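\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\capa}{\mathrm{cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Connectivity of random interlacement:\\ a short proof by counting chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: Primary 60K35, 82B43.}
\footnotetext{Keywords: Random interlacement; intersection of random walks; second moment method; zero-one law.}}

\begin{abstract}
We consider the graph whose vertices are the trajectories of the interlacement Poisson point process on $\Z^d$, $d\geq 3$, with an edge between any two that intersect. R\'ath and Sapozhnikov, and independently Procaccia and Tykesson, showed that at every level $u>0$ its diameter is almost surely $\lceil d/2\rceil-1$. We give a short proof of this theorem. The upper bound follows from one second moment computation, at a single scale, and L\'evy's zero-one law.
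\end{abstract}

\section{Introduction}

Random interlacement is a Poisson cloud of doubly infinite random walk trajectories in $\Z^d$, $d\geq3$. Sznitman \cite{Sz} constructed it and proved that its trace is connected. The number of trajectories needed to make a connection was determined by R\'ath and Sapozhnikov \cite{RS} and by Procaccia and Tykesson \cite{PT}: $\lceil d/2\rceil$ trajectories always suffice, and fewer sometimes do not.

In both papers most of the work goes into the upper bound. In \cite{RS}, layers of trajectories are grown around a random walk, two moments of their capacity are estimated by induction, and a Wiener-type test is run along a sequence of scales. This method was later extended to connections between $k$ points \cite{LT}, to Brownian interlacements \cite{Li} and to branching interlacements \cite{Va}. The proof in \cite{PT} rests on the theory of stochastic dimension of Benjamini, Kesten, Peres and Schramm \cite{BKPS}, and requires showing that several tail $\sigma$-algebras are trivial.

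In this paper we prove the upper bound directly from the order of magnitude of the Green function. No capacity estimates for random sets, multi-scale construction, stochastic dimension or tail triviality are needed.

\subsection{The model}

Let $W^*$ be the space of nearest-neighbor paths $\Z\to\Z^d$ that visit each finite set finitely often, taken modulo time shift and equipped with its canonical $\sigma$-algebra. Its elements are called trajectories. Let $P_x$ be the law of a simple random walk $X$ started at $x$. For a finite $K\subset\Z^d$, put
\[
e_K(x)=P_x\left(X(t)\notin K\text{ for all }t\geq1\right),\quad x\in K,
\qquad \capa(K)=\sum_{x\in K}e_K(x).
\]
The interlacement point process at level $u>0$ is the Poisson point measure $\mu$ on $W^*$ with intensity $u\nu$, where $\nu$ is the $\sigma$-finite measure of \cite[Theorem~1.1]{Sz}. We use only the following part of the definition of $\nu$.
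\begin{itemize}
\item[($*$)] Let $K$ be finite. Restrict $\nu$ to the trajectories that visit $K$, and map each of them to its forward part, the path it follows from its first entrance to $K$ onwards. The image measure is $\sum_{x\in K}e_K(x)P_x$.
\end{itemize}
The random interlacement $\mathcal I$ is the set of vertices visited by the trajectories of $\mu$.

\subsection{The result}

Let $G$ be the graph on the trajectories of $\mu$ in which two different trajectories are adjacent when they visit a common vertex.

\begin{theorem}[\cite{RS,PT}]\label{thm}
Let $d\geq3$, $u>0$ and $s=\lceil (d-2)/2\rceil$. Then
\[
\P\left(\diam(G)=s\right)=1 .
\]
In particular, $\mathcal I$ is almost surely connected.
\end{theorem}

\begin{remark}
The upper bound implies that any two vertices of $\mathcal I$ are joined by at most $s+1=\lceil d/2\rceil$ trajectories. We prove the lower bound in the matching form: almost surely, some two vertices of $\mathcal I$ cannot be joined by fewer.
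\end{remark}

Here is the idea of the upper bound for $d\geq5$. We want to join two random walks by a chain of $s-1$ trajectories. Such a chain has $s$ junctions, and we count only the chains whose $i$th junction lies in the $i$th of $s$ well separated boxes of radius $R$. The expected count is of order
\[
R^{ds}\cdot R^{(2-d)(s+1)}=R^{2s+2-d}\geq1 .
\]
Between different boxes the Green function is constant up to a bounded factor, so the second moment is bounded by products of sums over single boxes. This gives a chain with probability at least some $c_0>0$. Since $R$ is free, $c_0$ does not depend on the starting points of the walks, and is not affected if we discard all the trajectories that visit a given ball. Hence no finite amount of information can push the conditional probability of a chain below $c_0$, and L\'evy's zero-one law shows that a chain exists almost surely.

Several ingredients come from earlier work. Splitting $\mu$ into independent copies is used in \cite{RS,PT}, and discarding the trajectories that visit a ball is used in \cite{RS}. Bounds like those of Lemma~\ref{l:visit} appear in \cite{PT}. Second moment counts of chains with junctions in prescribed regions underlie the composition theorem of \cite{BKPS} and the work of Broman and Tykesson \cite{BT} on Poisson cylinders. The computation for $d=3,4$ is the classical one for intersections of two walks, see \cite[Chapter~3]{La}. The lower bound is the first moment argument of \cite{RS}, with their convolution lemma replaced by a heat kernel bound. What is new here is the proof of the upper bound for $d\geq5$, namely the estimate \eqref{eq:pair}--\eqref{eq:product} and its use, uniformly in the discarded ball, with L\'evy's law.

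Section~\ref{sec:notation} fixes notation and records the hitting estimates. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Notation and facts about hitting probabilities}\label{sec:notation}

We write $|x|$ for the supremum norm, $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$ and $B(r)=B(0,r)$. The indicator of an event $A$ is $I(A)$, and $a\in X$ means that the path $X$ visits $a$. The positive finite constants $c$ and $C$ may change from line to line, but \emph{depend only on $d$ and $u$}.

Let $p_n(x,y)=P_x(X(n)=y)$, and let $g(x,y)=g(y-x)=\sum_{n\geq0}p_n(x,y)$ be the Green function. It is symmetric, $P_x(y\in X)=g(x,y)/g(0)$, and $e_{\{x\}}(x)=1/g(0)$. We use the standard estimate \cite[Theorem~1.5.4]{La}
\begin{equation}\label{eq:green}
c(1+|x|)^{2-d}\leq g(x)\leq C(1+|x|)^{2-d}.
\end{equation}
For the lower bound we also use that $p_n(x,y)\leq Cn^{-d/2}$ for $n\geq1$ \cite[Proposition~7.6]{Sp}, and that $\capa(B(r))\to\infty$ as $r\to\infty$ \cite[(2.16)]{La}.

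Let $S(a_1,\dots,a_k)\subset W^*$ be the set of trajectories that visit all of $a_1,\dots,a_k$.

\begin{lemma}\label{l:visit}
For any vertices $x,a,b,a_1,\dots,a_k$, not necessarily distinct,
\begin{align}
P_x(a\in X,\ b\in X)&\leq \left(g(x,a)+g(x,b)\right)g(a,b),\label{eq:two}\\
\nu(S(a_1,\dots,a_k))&\leq\sum_{\pi}\prod_{i=1}^{k-1}g(a_{\pi(i)},a_{\pi(i+1)}),\label{eq:many}\\
\nu(S(a,b))&\geq g(a,b)/g(0)^2,\label{eq:low}
\end{align}
where $\pi$ runs over the permutations of $\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
By the strong Markov property, a walk started at $b_0$ visits $b_1,\dots,b_j$ in this order with probability at most $\prod_{i=1}^jg(b_{i-1},b_i)$. This gives \eqref{eq:two}. Now take $K=\{a_1,\dots,a_k\}$ in ($*$). For some $\pi$, the forward part of a trajectory in $S(a_1,\dots,a_k)$ starts at $a_{\pi(1)}$ and visits $a_{\pi(2)},\dots,a_{\pi(k)}$ in this order. As $e_K\leq1$, we get \eqref{eq:many}. Finally, ($*$) with $K=\{a\}$ gives $\nu(S(a,b))\geq e_{\{a\}}(a)P_a(b\in X)$, which is \eqref{eq:low}.
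\end{proof}

\section{Proof of Theorem~\ref{thm}: the lower bound}\label{sec:lower}

Write $x\leftrightarrow y$ if, for some $k\leq s$, there are distinct trajectories $w_1,\dots,w_k$ of $\mu$ and vertices $x=z_0,z_1,\dots,z_k=y$ such that $w_i\in S(z_{i-1},z_i)$ for all $i$. Let $A$ be the event that $x\leftrightarrow y$ for all $x,y\in\mathcal I$. It contains the event $\{\diam(G)<s\}$, so it is enough to show that $\P(A)=0$.

By the Mecke formula \cite[Chapter~4]{LP}, the expected number of $k$-tuples of distinct points of $\mu$ in $S_1\times\dots\times S_k$ is $\prod_i u\nu(S_i)$. Also, $\nu(S(a,b))\leq2g(a,b)$ by \eqref{eq:many}. Thus, for $x\neq y$,
\begin{align*}
\P(x\leftrightarrow y)
&\leq\sum_{k=1}^s(2u)^k\sum_{z_1,\dots,z_{k-1}}\prod_{i=1}^kg(z_{i-1},z_i)
=\sum_{k=1}^s(2u)^k\sum_{n\geq0}\binom{n+k-1}{k-1}p_n(x,y)\\
&\leq C\sum_{n\geq|x-y|}n^{s-1-d/2}\leq C|x-y|^{-1/2},
\end{align*}
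where we used that $p_n(x,y)=0$ for $n<|x-y|$ and that $s\leq(d-1)/2$.

On $A$, either $\mathcal I$ misses one of the balls $B(r)$ and $B(z,r)$, or $x\leftrightarrow y$ for some $x\in B(r)$ and $y\in B(z,r)$. Hence, by ($*$), for $|z|>2r$,
\[
\P(A)\leq2e^{-u\,\capa(B(r))}+C|B(r)|^2(|z|-2r)^{-1/2}.
\]
Letting first $|z|\to\infty$ and then $r\to\infty$ gives $\P(A)=0$. \qed

\section{Proof of Theorem~\ref{thm}: the upper bound}\label{sec:upper}

For an integer $r\geq1$, write $\mu=\mu_r+\mu^r$, where $\mu_r$ consists of the trajectories that visit $B(r)$ and $\mu^r$ of those that avoid it. These two Poisson point measures are independent.

Under $\P_{x,y}$, let $X$ and $Y$ be simple random walks started at $x$ and $y$, with $X$, $Y$ and $\mu$ independent. We say that $X$ and $Y$ are \emph{linked by $\mu^r$} if there are trajectories $w_1,\dots,w_{s-1}$ of $\mu^r$ such that any two consecutive members of the sequence $X,w_1,\dots,w_{s-1},Y$ intersect. For $s=1$ this just says that $X$ and $Y$ intersect. Denote this event by $L_r$.

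In Section~\ref{sec:count} we bound $\P_{x,y}(L_r)$ from below. In Section~\ref{sec:levy} we deduce that it equals $1$ and finish the proof.

\subsection{Counting chains}\label{sec:count}

\begin{lemma}\label{l:positive}
There is $c_0=c_0(d,u)>0$ such that $\P_{x,y}(L_r)\geq c_0$ for all $x,y\in\Z^d$ and all $r\geq1$.
\end{lemma}

\begin{proof}
We find a random variable $N\geq0$ with $\{N>0\}\subset L_r$ and $0<\E N^2\leq C(\E N)^2<\infty$, where $\E$ is the expectation under $\P_{x,y}$. The lemma then follows from the Cauchy--Schwarz inequality $\P_{x,y}(N>0)\geq(\E N)^2/\E N^2$. Below, $R$ is an integer that is large in terms of $x$, $y$ and $r$. The constants $c$ and $C$ depend on none of these four parameters.

\medskip\noindent
\emph{The case $d\geq5$.} Here $s\geq2$. Put
\[
B_i=B\big((3iR,0,\dots,0),R\big)\quad(0\leq i\leq s),
\qquad \eps=R^{2-d},\qquad m=R^{ds}\eps^{s+1}=\eps R^{2s}.
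\]
Note that $m=R^{2s+2-d}\geq1$ by the definition of $s$. For large $R$, the box $B_0$ contains $x$, $y$ and $B(r)$. By \eqref{eq:green}, for $a\in B_i$ and $b\in B_j$,
\begin{equation}\label{eq:boxes}
c\eps\leq g(a,b)\leq C,\qquad\text{and}\qquad g(a,b)\leq C\eps\quad\text{if }i\neq j.
\end{equation}

Write $\mu^r=\omega_1+\dots+\omega_{s-1}$, where the $\omega_i$ are independent Poisson point measures, independent of $X$ and $Y$. Their common intensity $\lambda$ is the restriction of $\frac{u}{s-1}\nu$ to the trajectories avoiding $B(r)$. For $z=(z_1,\dots,z_s)\in B_1\times\dots\times B_s$, let
\[
N_z=I(z_1\in X)\,I(z_s\in Y)\prod_{i=1}^{s-1}\omega_i\big(S(z_i,z_{i+1})\big),
\qquad N=\sum_zN_z .
\]
If $N>0$, then $L_r$ occurs. The $s+1$ factors of $N_z$ are independent.

We begin with the first moment. For $1\leq i<s$ and $v\in B(r)$, the vertices $v,z_i,z_{i+1}$ lie in three different boxes. So \eqref{eq:many}, \eqref{eq:low} and \eqref{eq:boxes} give
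\[
\tfrac{s-1}{u}\,\lambda(S(z_i,z_{i+1}))
\geq\nu(S(z_i,z_{i+1}))-\sum_{v\in B(r)}\nu(S(v,z_i,z_{i+1}))
\geq c\eps-C|B(r)|\eps^2\geq\tfrac c2\,\eps
\]
for large $R$. The two indicators also have mean at least $c\eps$. Therefore
\begin{equation}\label{eq:first}
\E N\geq cR^{ds}\eps^{s+1}=cm .
\end{equation}

For the second moment, fix $z$ and $z'$ and write $g_i=g(z_i,z_i')$. By \eqref{eq:two} and \eqref{eq:boxes},
\[
P_x(z_1\in X,\ z_1'\in X)\leq C\eps g_1,\qquad
P_y(z_s\in Y,\ z_s'\in Y)\leq C\eps g_s .
\]
Let $S=S(z_i,z_{i+1})$ and $S'=S(z_i',z_{i+1}')$. Any ordering of the four points $z_i,z_i',z_{i+1},z_{i+1}'$ has three steps. At most one step stays in $B_i$, and it contributes $g_i$ to the product in \eqref{eq:many}. At most one stays in $B_{i+1}$, and it contributes $g_{i+1}$. Each remaining step, and there is at least one, contributes at most $C\eps$. Since $\eps\leq C\min(g_i,g_{i+1})$, we get $\nu(S\cap S')\leq C\eps g_ig_{i+1}$. As $\omega_i$ is Poisson,
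\[
\E[\omega_i(S)\omega_i(S')]=\lambda(S)\lambda(S')+\lambda(S\cap S')\leq C\eps(\eps+g_ig_{i+1}).
\]
Multiplying these bounds, we obtain
\begin{equation}\label{eq:pair}
\E[N_zN_{z'}]\leq C\eps^{s+1}\,g_1g_s\prod_{i=1}^{s-1}(\eps+g_ig_{i+1}).
\end{equation}
We claim that
\begin{equation}\label{eq:product}
g_1g_s\prod_{i=1}^{s-1}(\eps+g_ig_{i+1})\leq\prod_{i=1}^sg_i^2+C\eps\prod_{i=1}^sg_i .
\end{equation}
To see this, expand the left-hand side. The term without $\eps$ equals $\prod_ig_i^2$. Any other term takes $\eps$ from some bracket, say the $j$th. By \eqref{eq:boxes}, both $\eps$ and $g_ig_{i+1}$ are at most $C\min(g_i,g_{i+1})$. So we may bound the factor taken from the $i$th bracket by $Cg_{i+1}$ if $i<j$ and by $Cg_i$ if $i>j$. The term is then at most $Cg_1(g_2\cdots g_j)\,\eps\,(g_{j+1}\cdots g_{s-1})g_s$, which proves \eqref{eq:product}.

By \eqref{eq:green}, $\sum_{z_i'\in B_i}g_i\leq CR^2$, and $\sum_{z_i'\in B_i}g_i^2\leq C$ because $d\geq5$. Summing first over $z'$ and then over $z$, we conclude that
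\[
\E N^2\leq CR^{ds}\eps^{s+1}\left(1+\eps R^{2s}\right)=Cm(1+m)\leq Cm^2\stackrel{\eqref{eq:first}}{\leq}C(\E N)^2 .
\]

\medskip\noindent
\emph{The case $d=3,4$.} Here $s=1$. Let $\rho=2\max(|x|,|y|)$, and let $N$ be the number of vertices of $D=B(R)\setminus B(\rho)$ visited by both walks. For $a\in D$, both $g(x,a)$ and $g(y,a)$ lie between $cg(a)$ and $Cg(a)$. The sum $\sigma(R)=\sum_{a\in B(R)}g(a)^2$ is of order $R$ for $d=3$ and $\log R$ for $d=4$. So, for large $R$, we have $\E N\geq c(\sigma(R)-\sigma(\rho))\geq c\sigma(2R)$, while \eqref{eq:two} gives
\[
\E N^2\leq C\sum_{a,b\in D}\left(g(a)^2+g(b)^2\right)g(a,b)^2\leq C\sigma(2R)^2\leq C(\E N)^2 .\qedhere
\]
\end{proof}

\subsection{From positive probability to probability one}\label{sec:levy}

\begin{lemma}\label{l:one}
For all $x,y\in\Z^d$ and $r\geq1$, we have $\P_{x,y}(L_r)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\mu_n$ and the first $n$ steps of $X$ and $Y$. These $\sigma$-algebras increase, and $L_r\in\sigma(\bigcup_n\mathcal F_n)$ because every trajectory visits some $B(n)$. For $n\geq r$, the event $L_r$ occurs as soon as $X(n+\cdot)$ and $Y(n+\cdot)$ are linked by $\mu^n$. By the Markov property and the independence of $\mu^n$ and $\mu_n$,
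\[
\P_{x,y}(L_r\mid\mathcal F_n)\geq\P_{X(n),Y(n)}(L_n)\geq c_0 ,
\]
where the last inequality is Lemma~\ref{l:positive}. By L\'evy's zero-one law, the left-hand side converges almost surely to $I(L_r)$. So $I(L_r)\geq c_0>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}: the upper bound]
Fix $r\geq1$. By ($*$), the measure $\mu_r$ has finitely many trajectories. Given their number and their entrance points to $B(r)$, their forward parts are independent simple random walks, independent of $\mu^r$. By Lemma~\ref{l:one}, almost surely any two of these walks are linked by $\mu^r$, and then the corresponding trajectories are at distance at most $s$ in $G$. Almost surely this holds for all $r$ at once. Any two trajectories of $\mu$ belong to $\mu_r$ for some $r$, so $\diam(G)\leq s$ almost surely.
\end{proof}

\end{document}
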